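\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\case}[1]{\par\smallskip\noindent{\bf #1.}}

\title{\bf Spanning trees with many leaves: the exact contributions of vertices of degree 5, of degree 6 and of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\sc Abstract}
\medskip

Let a connected graph on at least two vertices have $v_d$ vertices of degree $d$ and $v_{\ge d}$ vertices of degree at least $d$. We show that it has a spanning tree with at least
$\frac15v_3+\frac25v_4+\frac{12}{25}v_5+\frac8{15}v_{\ge6}+\frac85$
leaves, and that none of the five constants can be increased. This strengthens a theorem of Karpov, in which every vertex of degree at least 4 contributes $\frac25$. It also improves Simarova's ratio $\frac{11}{21}$ for graphs of minimum degree 6.

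We further show that the contribution of the vertices of degree at least $D$ can be raised to $\frac{64}{75}-O(\frac{\ln D}{D})$, and that $\frac{64}{75}$ is best possible.

\section{Introduction. Basic notations}

All graphs are finite and simple. A graph $G$ has vertex set $V(G)$, order $v(G)$ and minimum degree $\delta(G)$. We write $N(x)$ for the neighborhood of a vertex $x$, and $N[x]$, $N[S]$ for closed neighborhoods. The numbers of vertices of degree $d$ and of degree at least $d$ are $v_d$ and $v_{\ge d}$.

\begin{defin}
Let $G$ be connected. Then $u(G)$ is the largest number of leaves that a spanning tree of $G$ can have, and $\gamma_c(G)$ is the least size of a connected dominating set of $G$.
\end{defin}

\begin{rem}
It is well known that $u(G)=v(G)-\gamma_c(G)$ when $v(G)\ge3$.
\end{rem}

Linial conjectured that $\delta(G)\ge d$ implies $u(G)\ge\frac{d-2}{d+1}v(G)+c_d$. Kleitman and West~\cite{KW} proved this for $d=3,4$. Griggs and Wu~\cite{GW} proved that
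\begin{equation}\label{gw}
u(G)\ge\tfrac12v(G)+2\qquad\text{if }\delta(G)\ge5 .
\end{equation}
For large $d$ the conjecture is false~\cite{Al}, and the correct asymptotics was found in~\cite{CWY}. For $\delta(G)\ge6$ Simarova~\cite{Si} obtained $u(G)\ge\frac{11}{21}v(G)$. Recently Jahanbekam~\cite{Ja} gave stronger bounds for each minimum degree $d\ge7$.

We are interested in bounds that need no hypothesis on $\delta(G)$, and in which each vertex contributes according to its degree. Gravin~\cite{Gr} proved that $u(G)\ge\frac2{15}v_3+\frac25v_{\ge4}$. Karpov~\cite{K1} improved this to
\begin{equation}\label{karpov}
u(G)\ge\tfrac15v_3+\tfrac25v_{\ge4}+\tfrac85
\end{equation}
for all connected graphs with at least two vertices. He also showed that $\frac85$ can be replaced by 2 for all but three graphs. A companion bound that counts pendant vertices is proved in~\cite{K2}.

The examples in~\cite{K1} showing that (\ref{karpov}) is tight have degrees 3 and 4 only. So the question asked there, what a vertex of degree $d$ should contribute, remained open for $d\ge5$. We answer it for $d=5$, for $d=6$, and in the limit $d\to\infty$.

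\begin{thm}\label{t1}
Every connected graph $G$ with at least two vertices satisfies
$$u(G)\ge\frac15v_3+\frac25v_4+\frac{12}{25}v_5+\frac8{15}v_{\ge6}+\frac85 .$$
The constant $\frac85$ is best possible. If any one of the four coefficients is increased, the inequality fails for every additive constant.
\end{thm}

In particular, $\delta(G)\ge6$ implies $u(G)\ge\frac8{15}v(G)+\frac85$, which improves the bound of~\cite{Si}.

\begin{thm}\label{t2}
Let $D\ge120$. Every connected graph $G$ with at least two vertices satisfies
$$u(G)\ge\frac15v_3+\frac25v_4+\frac{12}{25}v_5+\frac8{15}(v_{\ge6}-v_{\ge D})
+\Bigl(\frac{64}{75}-\frac{4\ln D}{D}\Bigr)v_{\ge D}+\frac85 .$$
If the coefficient of $v_{\ge D}$ is replaced by a number greater than $\frac{64}{75}$, the inequality fails for every $D$ and every additive constant.
\end{thm}

In contrast to (\ref{karpov}), infinitely many graphs prevent the additive constant 2 in Theorem~\ref{t1}; see Section~\ref{ex}. We do not determine the exact contribution of any fixed degree $d\ge7$. Nor do we claim that $\frac8{15}$ is optimal within the class of graphs of minimum degree 6.

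\section{Proof of theorem 1}

We grow a tree and keep a reserve for each leaf that still has neighbors outside it. This is the method of dead vertices of~\cite{KW,GW,K1}. Applying induction to a part that is cut off from the tree is also an idea from~\cite{K1}. The new element is Lemma~\ref{main}, an inductive statement about the unexplored part of the graph, whose strength depends on how that part is attached to the tree.

To a vertex of degree $d$ we assign the numbers $g$, $s=g-35$ and $\xi=g+4d-59$ given below. We extend them additively to sets of vertices.
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$d$&1&2&3&4&5&$\ge6$\\ \hline
$g$&72&75&60&45&39&35\\
$s$&37&40&25&10&4&0\\
$\xi$&17&24&13&2&0&$\ge0$\\ \hline
\end{tabular}
\end{center}
The coefficient of a vertex in Theorem~\ref{t1} is at most $1-g/75$. So it suffices to prove that
\begin{equation}\label{goal}
g(V(G))-75\gamma_c(G)\ge120 .
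\end{equation}

A vertex is {\it light} if its degree is at most 4, and {\it heavy} otherwise. A set is {\it heavy} if all its vertices are heavy. The {\it type} of a set is the list of its degrees, where 6 stands for any degree at least 6. Thus a 3-element set has $s=0,4,8,10$ for the types $(6,6,6)$, $(5,6,6)$, $(5,5,6)$, $(4,6,6)$ respectively, and $s\ge12$ for all other types.

\subsection{Positions. The main lemma}

\begin{defin}
A {\it position} $P=(H,\mathcal L)$ consists of a graph $H$, possibly empty, and a finite family $\mathcal L$ of nonempty subsets of $V(H)$, called {\it ports}. Ports may be repeated. Every component of $H$ must meet a port.

For $w\in V(H)$, let $p(w)$ be the number of ports containing $w$, and let $q(w)$ be the number of its neighbors in $H$. The {\it degree} of $w$ in $P$ is $p(w)+q(w)$. We call $w$ a {\it boundary} vertex if $p(w)>0$.

A {\it solution} is a pair $\mathcal A\subset\mathcal L$, $U\subset V(H)$ with two properties: every component of $H[U]$ meets a port of $\mathcal A$, and every vertex outside $U$ lies in a port of $\mathcal A$ or has a neighbor in $U$. Let $\tau(P)$ be the least value of $|\mathcal A|+|U|$.
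\end{defin}

A nonempty set $S\subset V(G)$ defines a position $P_S$. Its graph is $G-N[S]$, and its ports are the nonempty sets $N(x)\setminus N[S]$ for $x\in N[S]$. Degrees in $P_S$ equal degrees in $G$. We have
\begin{equation}\label{conn}
\gamma_c(G)\le3|S|-2+\tau(P_S).
\end{equation}
Indeed, take $S$, the set $U$ of an optimal solution, and the vertices that define the ports of $\mathcal A$. They form a dominating set with at most $|S|$ components. The number of components of a disconnected dominating set can always be decreased by adding at most two vertices (see~\cite{DM,CWY}).

Ports of sizes 1, 2, 3 are {\it singles}, {\it doubles} and {\it triples}. A port of size at least 3 is {\it big}. Let $k=k(P)$ be the number of ports of size at least 2. The position is {\it open} if $k>0$, and {\it closed} otherwise. Put
$$\beta^*(P)=g(V(H))+11|\mathcal L|-75\tau(P),\qquad \beta(P)=\beta^*(P)+4k(P).$$
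So in $\beta$ a single carries the reserve 11, and any other port carries 15.

\begin{defin}
A position is {\it exceptional} if it is closed and each component of $H$ has exactly one boundary vertex $y$, with $p(y)=3$ and $q(y)=1$.

A position is a {\it fork} if it has no big port, $k\ge3$, and there are a heavy vertex $w$ and vertices $a,a'$ with $p(a)=p(a')=2$ such that every double is $\{w,a\}$ or $\{w,a'\}$.
\end{defin}

\begin{rem}
The number of ports of an exceptional position is divisible by 3. A fork has $k\le4$, it has no double with two light ends, and it has a single if $k=3$. We use these facts without further mention.
\end{rem}

\begin{lem}\label{main}
Let $P$ be a position.

{\rm(a)} Always $\beta(P)\ge0$. If $P$ is not exceptional, then $\beta(P)\ge4$. If $P$ has exactly one port, then $\beta(P)\ge8$.

{\rm(b)} If $P$ is open, then $\beta(P)\ge27$. If $k\ge3$ and $P$ is not a fork, then $\beta(P)\ge30$. If $P$ is a fork with at most one single, then $\beta(P)\ge29$.

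{\rm(c)} If $P$ has a big port, then $\beta(P)\ge38$. If it has exactly two big ports, then $\beta(P)\ge39$. If it has exactly one or exactly three ports, all of them big, then $\beta(P)\ge42$.

{\rm(d)} If $P$ has a port of size at least $4$, then $\beta(P)\ge44$. This bound rises to $47$ if there are no doubles or triples, to $48$ if there is only one port, and to $60$ if some port has size at least $5$.
\end{lem}

We prove the lemma by induction on the {\it size} $2v(H)+|\mathcal L|$. The empty position is exceptional and has $\beta=0$. In Sections~\ref{steps}--\ref{closed} we assume that the lemma holds for all positions smaller than $P$.

\subsection{Steps and their profits}\label{steps}

A step leads from $P$ to a smaller position $P'$. It has {\it profit} at least $\pi$ if $\beta(P)\ge\beta(P')+\pi$. We use three kinds of steps.

\case{Expansion} Let $X$ be a port. The position $P/X$ has the graph $H-X$. Its ports are the {\it old} ports $Y\setminus X$, one for each other port $Y$, and the {\it new} ports $N_H(w)\setminus X$, one for each $w\in X$. Those of these sets that are empty are discarded, and we say that they {\it vanish}. The remaining vertices keep their degrees, and $\tau(P)\le\tau(P/X)+1$. We call $X$ {\it closing} if $P/X$ is closed.

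For $|X|\ge2$ the profit is at least
\begin{equation}\label{p1}
\pi(X)=20(|X|-3)+s(X)+R .
\end{equation}
Here $R$ is the {\it refund}. A new port, or an old port that had size at least 2, refunds 4 if it is now a single and 15 if it vanishes. An old single refunds 11 if it vanishes.

Suppose that $|X|\in\{2,3\}$, no port is larger than $X$, and $P/X$ has no big port. Then (\ref{p1}) can be rewritten as
\begin{equation}\label{p2}
\pi(X)=24|X|-36+\xi(X)+8\mu+15z-8\nu+\kappa .
\end{equation}
Here $\mu$ is the number of nonadjacent pairs in $X$, $z$ is the number of vanishing new ports, and $\nu$ is the number of new doubles. The term $\kappa$ is a sum over the other ports meeting $X$: a vanishing single or double gives $7$, a surviving double gives $0$, a vanishing triple gives $3$, and a surviving triple gives $-4$.

To obtain (\ref{p2}), note that the old ports refund $4\sum_{w\in X}(p(w)-1)+\kappa$. Then write $p(w)$ as the degree of $w$, minus the number of its neighbors in $X$, minus the size of its new port.

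\case{Deletion} Let $X$ be a heavy port which is not the only port. We remove $X$ from $\mathcal L$, and we remove from $H$ all components that meet no other port.

If there are such components, they form a smaller position with one port, the trace of $X$. By (a) and (b), its value of $g-75\tau$ is at least $-3$. Each remaining vertex of $X$ loses one unit of degree. This raises its $g$ by 6 if the degree was 5, and by at most 4 otherwise. Hence the profit is at least the reserve of $X$, less 6 for each vertex of degree 5 in $X$ and 4 for each other vertex of $X$:
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
type&$(5)$&$(6)$&$(5,5)$&$(5,6)$&$(6,6)$&$(5,6,6)$&$(6,6,6)$\\ \hline
profit&5&7&3&5&7&1&3\\ \hline
\end{tabular}
\end{center}

\case{Clearing} Let $P$ be closed, so that $\beta$ is additive over the components of $H$. For a boundary vertex $y$ put
$$f(y)=11p(y)+g(y)-75 .$$
Expanding a single $\{y\}$ has profit at least $f(y)$, $f(y)-11$ or $f(y)-15$ when $q(y)=0$, $q(y)=1$ or $q(y)\ge2$ respectively. In particular,
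\begin{equation}\label{iso}
\text{if } q(y)=0 \text{ and } p(y)\ge2,\quad\text{then }\ \beta(P)\ge f(y)\ge14 .
\end{equation}

Now let $q(y)=1$. Then $f(y)=11,7,3,8$ for $p(y)=1,2,3,4$, and $f(y)\ge15$ for $p(y)\ge5$. To {\it clear} $y$ is to remove all ports $\{y\}$.

If the component of $y$ has another boundary vertex, then $y$ gets degree 1 and the profit is at least $f(y)+3\ge6$. Otherwise we also remove this component. Expanding $\{y\}$ in it leaves one port, so the profit is at least $f(y)-11+8=f(y)-3\ge0$.

\begin{lem}\label{closing}
Let $X$ be a closing double or triple, and let no port be larger than $X$. If $X$ is a triple, assume also that some port meets $X$ and is not contained in it. If $z=0$, then $\beta(P)\ge\pi(X)+4$. Consequently, for every $z$,
\begin{equation}\label{p3}
\beta(P)\ge24|X|-32+\xi(X)+8\mu+11z+\kappa .
\end{equation}
\end{lem}

\begin{proof}
Let $z=0$. By (a) we may assume that $P/X$ is exceptional. We show that then $\tau(P)\le\tau(P/X)$, which gives an extra profit of 75.

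Take an optimal solution $(\mathcal A,U)$ of $P/X$. For each boundary vertex $y$ of $P/X$ we have $y\in U$, and $\mathcal A$ contains one of the three ports $\{y\}$. We may choose this port freely. Since $z=0$, every vertex of $X$ has a neighbor in $U$. If all these ports can be chosen old, we obtain a solution of $P$ of the same size.

Otherwise $|X|=3$ and the three new ports equal the same set $\{y\}$. Take a port $Y\not\subset X$ and a vertex $w\in X\cap Y$. For the boundary vertices other than $y$ choose old ports, with $Y\setminus X$ among them. Instead of the port $\{y\}$, put $w$ into $U$. This again gives a solution of $P$ of the same size.
\end{proof}

\begin{lem}\label{exits}
Let $X=S\cup\{a\}$ and $X'=S\cup\{a'\}$ be closing ports, where $a,a'\notin S$ are distinct and nonadjacent, and $a$ has a neighbor outside $S$. Then either $\beta(P/X)\ge8$, or $a$ can be cleared in $P/X'$ with profit at least $f(a)+3$.
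\end{lem}

\begin{proof}
In $P/X'$ the vertex $a$ is a boundary vertex with $q(a)=1$. If its component $C$ has another boundary vertex, the second alternative holds. Otherwise $C-a$ is connected, meets no port of $P$ and has no neighbor in $X'$. So it is a component of $P/X$ with exactly one port, and (a) applies.
\end{proof}

\subsection{Ports of size at least 4}

We prove (d). Among the largest ports choose $X$ with maximal $s(X)$. If $|X|\ge5$, then either $\beta(P)\ge40+27$, or $X$ is closing and $\pi(X)\ge40+20$. So let $|X|=4$.

If $X$ is not closing, then $\beta(P)\ge20+27$. Suppose in addition that $X$ is the only port. Then either $s(X)+R\ge4$, or $P/X$ has four ports and no single. In both cases $\beta(P)\ge49$.

Let $X$ be closing. Then $\pi(X)\ge36+s(X)+R'$, where $R'$ is the refund of the old ports. A vertex of $X$ lying in no other port has degree at most 5. So if no other port meets $X$, then $\pi(X)\ge52$. If an old port vanishes, then $\pi(X)\ge47$.

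In the remaining case some port $Y$ meets $X$ and becomes a single. Either $R'\ge8$, or $R'=4$ and a vertex of $X\setminus Y$ gives $s(X)\ge4$. Hence $\pi(X)\ge44$. If there are no doubles or triples, then $|Y|=4$. Now $s(X)\ge8$ gives $\pi(X)\ge48$. If $s(X)\le4$, then $Y$ is heavy, and deleting the single $Y\setminus X$ gives $\beta(P)\ge44+5$.

\subsection{Triples}

We prove (c). By (d) we may assume that all big ports are triples.

We begin with the bounds 38 and 39. If there is a heavy single or a heavy double, deleting it gives $\beta(P)\ge41$. If there are several triples and one has $s\le4$, deleting it gives $\beta(P)\ge39$. So we assume that neither situation occurs.

\case{T1} {\it Some triple is not closing.}

Choose such a triple $X$ with maximal $s(X)$. If $P/X$ has a big port, then $\beta(P)\ge s(X)+38$, which is enough. So assume that it has none. If $\pi(X)\ge12$, then $\beta(P)\ge39$. By (\ref{p2}) this covers the case of only one triple.

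It remains to consider several triples, $s(X)\in\{8,10\}$ and $R=0$. Then all new ports are doubles, each other triple has exactly one vertex in $X$, and no single or double meets $X$. If there are at least three triples, then $k(P/X)\ge5$ and $\beta(P)\ge8+30$.

Let there be exactly two triples $X,X'$, with common vertex $b$. The vertices of $X\setminus X'$ have degree at most 5, so $s(X)=8$. The triple $X'$ is not closing either. Hence $s(X')=8$, and we may assume that all the above holds for $X'$ too. So both vertices of $X'\setminus X$ have degree 5 and are adjacent to $b$.

Thus $X'\setminus X$ occurs in $P/X$ both as an old port and as the new port of $b$. Delete one copy. The other copy gets two light ends, so the result is not a fork. Therefore $\beta(P)\ge8+3+30$.

\case{T2} {\it All triples are closing.}

Any two triples now share at least two vertices, and all their vertices have $q\le3$. In T2.1 and T2.2 we also prove the bound 42 when $\mathcal L$ consists of three triples. The assumption on $s$ is not used there.

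\case{T2.1} {\it All triples equal the same set $X$.}

Here $\pi(X)\ge36+\xi(X)+\kappa$. If no other port meets $X$, then all vertices of $X$ are light and $\xi(X)\ge6$. If an old port vanishes, then $\kappa\ge3$, and for three triples $\kappa\ge6$. Otherwise (\ref{p3}) gives $\beta(P)\ge40$.

\case{T2.2} {\it There are two or three triples, not all equal.}

By (\ref{p3}), each triple $X$ gives $\beta(P)\ge32+\xi(X)+8\mu+11z$. So assume that $z=0$ for all triples.

Suppose that a triple contains two nonadjacent vertices. Both have $q\le2$, and every triple contains one of them. Hence every triple $X$ has $\mu\ge1$, and $\beta(P)\ge40+\xi(X)$. If $\mathcal L$ consists of three triples, then some triple has a light vertex, which gives 42. Indeed, either one of the two nonadjacent vertices has $p\le2$, or both lie in all three triples and then some vertex has $p=1$.

So assume that all triples are triangles and that their vertices have $q=3$. Take distinct triples $X=\{w_1,w_2,a\}$ and $X'=\{w_1,w_2,a'\}$. If $a$ and $a'$ are adjacent, then $a'$ is isolated in $P/X$, and (\ref{iso}) gives $\beta(P)\ge28+14$. Let them be nonadjacent. A third triple contains $w_1$ or $w_2$ and is a triangle, so it equals $X$ or $X'$.

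If there is a third triple, say a copy of $X$, then $\kappa\ge-1$ and (\ref{p3}) gives 39. If moreover there are no other ports, then $P/X$ has three ports $\{a'\}$ and one more port. Clearing $a'$ gives $\beta(P)\ge35+0+8$.

Let there be only two triples. If $a$ lay in another port, then $a$ would be heavy, so this port would be a double. It would meet the closing port $X'$ in a vertex with $p\ge2$ and $q=3$, and so it would be a heavy double. This is excluded. Hence $a$ is light, and so is $a'$. Therefore $\pi(X),\pi(X')\ge34$, and Lemma~\ref{exits} gives $\beta(P)\ge40$.

\case{T2.3} {\it There are at least four triples, not all equal.}

For each triple $X$ we have $R\ge24$, and $R\ge35$ if $z>0$ or $X$ is repeated. With Lemma~\ref{closing} this gives $\beta(P)\ge38$, unless all triples are distinct and of type $(5,5,6)$. Four such triples cannot lie in a set of four vertices. Hence $P/X$ has singles at two different heavy vertices. Deleting them gives $\beta(P)\ge8+24+10$.

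\smallskip
It remains to finish the proof of the bound 42.

\case{T3} {\it The triple $X$ is the only port.}

A vertex of degree at least 6 in $X$ produces a big new port. So if $s(X)=0$, then $P/X$ has three ports, all big, and induction applies. If $4\le s(X)\le10$, then $\beta(P)\ge4+38$.

Let $s(X)\ge12$. If $X$ is closing, then its vertices are light and $\pi(X)\ge30+12$. Otherwise either $R\ge4$ and $\beta(P)\ge16+27$, or $P/X$ has three ports and no single, and $\beta(P)\ge12+30$.

\case{T4} {\it The family $\mathcal L$ consists of three triples, not all closing.}

If a triple has $s=0$, deleting it gives $3+39$. So let all triples have $s\ge4$. We may then assume that no expansion leaves a big port. Thus the triples intersect pairwise, and a vertex of a triple has at most two neighbors outside that triple.

For a non-closing triple $X$, let $n(X)$ be the number of sets of size at most 1 among the two old and three new ports. By (b), $\beta(P)\ge s(X)+27+4n(X)$, and also
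\begin{equation}\label{five}
\beta(P)\ge s(X)+30,\qquad\quad \beta(P)\ge s(X)+33\ \text{ if } n(X)\ge1 .
\end{equation}

\case{T4.1} {\it Some triple $Y$ is closing.}

Let $X$ be non-closing. Then $X\setminus Y$ is one vertex $a$, and $n(X)\ge1$. If $a$ is light, (\ref{five}) gives 43.

Let $a$ be heavy. Then $a$ belongs to at least two of the following three sets: the third triple, and the neighborhoods of the two vertices of $X\cap Y$. Since $Y$ is closing, each of these sets that contains $a$ lies in $Y\cup\{a\}$. Hence $n(X)\ge3$ and $\beta(P)\ge4+27+12$.

\case{T4.2} {\it No triple is closing, and two triples $X,Y$ share at least two vertices.}

If they are equal, then $\beta(P)\ge4+15+27$. If one of them has a light vertex, (\ref{five}) gives 43. Otherwise expand $X$ and delete the heavy single $Y\setminus X$. If $n(X)=1$, this gives $4+4+5+29=42$. If $n(X)\ge2$, it gives at least $4+8+5+27$.

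\case{T4.3} {\it Any two triples share exactly one vertex.}

No triple is closing, and by (\ref{five}) we may assume that all triples have $s\le10$. A vertex that lies in only one triple has degree at most 5.

Suppose that $X$ has type $(4,6,6)$. Its two heavy vertices have $p=2$ and $q=4$, so both are adjacent to its light vertex. Then $n(X)\ge1$, and (\ref{five}) gives 43.

So all triples are heavy, and each has a vertex of degree at least 6. We expand one triple $X$ and delete the two old doubles. If the three triples have a common vertex, then $s(X)=8$ and these doubles are disjoint. The profit is at least $8+3+3+R$. Otherwise choose $X$ so that the common vertex of the other two triples has degree at least 6. The profit is then at least $4+5+3+R$.

Only the new ports remain. One of them is a double, because $X$ has a vertex of degree 5 with $p=1$. Either all three are doubles, or $R\ge4$. Hence $\beta(P)\ge\min(12+30,\,16+27)=42$.

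\subsection{Doubles}

We prove (b). By (c) we may assume that there is no big port. Deleting a heavy single gives $5+27$, so assume that there is none.

Suppose that there is a heavy double. If $k\ge2$, deleting it gives $3+27$. If $k=1$, expand it. Each of its ends has $p=1$, so an end of degree $d$ yields a port of size at least $d-2$. For the types $(5,5)$, $(5,6)$, $(6,6)$ we get $-12+39$, $-16+44$, $-20+47$ respectively, and each is at least 27. From now on every double of $P$ has a light end.

Call a double {\it thick} if its ends are adjacent and both have $q=3$. A light end of a thick double has degree 4 and $p=1$.

\begin{lem}\label{thick}
Let $Q$ be a position without big ports and not larger than $P$. Let $X$ be a double of $Q$ with a light end. If $X$ is neither thick nor closing, then $\beta(Q)\ge32$.
\end{lem}

\begin{proof}
If $Q/X$ has no big port, then (\ref{p2}) gives $\pi(X)\ge14+8\mu-8\nu\ge6$, so $\beta(Q)\ge33$. If it has a big port and $\pi(X)\ge-6$, use (c). Finally, $\pi(X)<-6$ only if $X$ has type $(4,6)$ and $R=0$. Then the heavy end has $p=1$ and yields a port of size at least 4, so $\beta(Q)\ge-10+44$.
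\end{proof}

So we assume that every double of $P$ is thick or closing. In particular, all ends of doubles have $q\le3$. We call the two ends of a double {\it partners}.

\case{D1} {\it A thick double $\{a,w\}$ has a heavy end $w$.}

The vertex $w$ lies in another double $\{a',w\}$. It is not closing, since $q(w)=3$, so it is thick. The vertices $a,a'$ are light, hence distinct, and $N_H(w)=\{a,a',x\}$ for some $x$.

Suppose that $\beta(P)<30$, and put $Q=P/\{a,w\}$. This expansion has profit at least $-2$, so $\beta(Q)<32$. The position $Q$ has the single $\{a'\}$ and the double $\{a',x\}$, and $q(a')\le2$ in $Q$. By Lemma~\ref{thick} this double is closing. Now (\ref{p3}) gives $\beta(Q)\ge25+8\mu+11z$, so $\mu=z=0$.

Thus $a'$ is adjacent to $x$, and each of $a',x$ has exactly one neighbor outside $\{a,a',w,x\}$. By symmetry, $a$ is also adjacent to $x$ and has one neighbor outside this set. So $N_H(x)=\{a,a',w,t\}$ and $N_H(a)=\{w,x,y\}$ for some $t,y$ outside the set.

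Since $q(x)=4$ in $P$, the vertex $x$ lies in no port of $P$, and so it is light. In $Q$ its neighbors are $a'$ and $t$. By Lemma~\ref{thick}, the double $\{x,y\}$ of $Q$ is closing. This forces $y=t$, and by symmetry $a'$ is adjacent to $t$ as well. As $\{x,t\}$ is closing, $N_H(t)=\{a,a',x\}$.

Hence $t$ is isolated in $Q/\{a',x\}$. By (\ref{iso}), $\beta(Q)\ge21+14$, a contradiction.

\case{D2} {\it There is a thick double, and all thick doubles have two light ends.}

A thick double is now disjoint from all other ports. So no double is closing, and all are thick. Expanding one of them has profit at least 0 and gives a position with $k+1$ doubles. If $k\ge2$, this position has a double with two light ends, so it is not a fork. Induction applies.

\case{D3} {\it All doubles are closing.}

The doubles intersect pairwise, so they form a star or a triangle, possibly with repetitions. Each end has $q\le2$, and an end with $q=2$ is adjacent to all its partners. For each double $X$, (\ref{p3}) reads
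\begin{equation}\label{p4}
\beta(P)\ge16+\xi(X)+\kappa+8\mu+11z .
\end{equation}

\case{D3.1} {\it All doubles are equal.}

If $k\ge3$, then (\ref{p4}) gives $16+2+14$. If $k\le2$, then both ends are light. Moreover, either an old port vanishes or the ends have degree at most 3. So $\beta(P)\ge16+4+7=27$.

\case{D3.2} {\it The doubles form a triangle.}

At least two of its three vertices are light. If the three are pairwise adjacent, expand a double with two light ends. The third vertex becomes isolated, and (\ref{iso}) gives $\beta(P)\ge16+14$.

Otherwise one of the light vertices, say $a$, has $q(a)\le1$. It has degree at most 3, or lies in a single, or lies in two equal doubles. So some double $X\ni a$ has $\xi(X)+\kappa\ge9$. Also $\mu+z\ge1$ for this double, and (\ref{p4}) gives 33.

\case{D3.3} {\it All doubles contain a vertex $w$, which has at least two partners.}

When a double $\{a,w\}$ is expanded, all other ports containing $a$ vanish. Hence $\xi(a)+\kappa\ge\xi(a)+7(p(a)-1)$. Since $q(a)\le2$, this is at least 9, and it is at least 13 if $p(a)\ne2$.

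By (\ref{p4}) we may assume that $\mu=z=0$ for all doubles. Then $w$ has exactly two partners $a,a'$. Both are adjacent to $w$ and have $q=2$. If $a$ and $a'$ are adjacent, then (\ref{iso}) gives $\beta(P)\ge21+14$.

Otherwise apply Lemma~\ref{exits} with $S=\{w\}$. Note that $a$ lies in $p(a)+1$ ports of $P/\{a',w\}$. If $p(a)\ne2$, the two alternatives give $25+8$ and $21+10$. The same argument applies to $a'$. So let $p(a)=p(a')=2$. Then the two alternatives give $21+8$ and $21+6$, and hence $\beta(P)\ge27$.

If $k\ge3$ in this last situation, then $w$ is heavy and $P$ is a fork. Suppose that it has at most one single. In the second alternative only one or two ports remain after $a$ is cleared, so (a) adds 4. Thus $\beta(P)\ge29$.

\subsection{Closed positions}\label{closed}

We prove (a). By (b) we may assume that $P$ is closed. Take a boundary vertex $y$. If $q(y)=0$, then $\beta(P)\ge f(y)\ge8$.

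If $q(y)\ge2$, expand a single $\{y\}$. This creates a port of size $q(y)$, so (b)--(d) apply. The table lists lower bounds for $f(y)-15$ and for $\beta(P/\{y\})$.
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
$q(y)$&2&3&4&$\ge5$\\ \hline
in general&$-23,\ 27$&$-34,\ 38$&$-40,\ 44$&$-44,\ 60$\\
if $|\mathcal L|=1$&$-19,\ 27$&$-34,\ 42$&$-40,\ 48$&$-44,\ 60$\\ \hline
\end{tabular}
\end{center}
The sums are at least 4 in the first row and at least 8 in the second.

Let $q(y)=1$. If $y$ is the only boundary vertex, then $\beta(P)\ge f(y)-3$. This is 8 for $p(y)=1$. It is at least 4 unless $p(y)=3$, in which case it is 0 and $P$ is exceptional.

If there are other boundary vertices, clear $y$. The profit is at least 4, unless $p(y)=3$ and $y$ is the only boundary vertex of its component. In that case the profit is at least 0, and the resulting position is exceptional only if $P$ is. This completes the proof of Lemma~\ref{main}.

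\subsection{The initial star and the additive constant}

Let $d$ be the maximum degree of $G$. For $d\le4$ the inequality of Theorem~\ref{t1} is (\ref{karpov}). For a 5-regular graph it follows from (\ref{gw}). In all other cases we prove (\ref{goal}).

Among the vertices of degree $d$ choose $v$ with maximal $g(N[v])$. Write $g(N[v])=(d+1)g(v)+\sigma$, so that $\sigma\ge0$. Let $P=P_{\{v\}}$, and let it have $d-z$ ports. By (\ref{conn}),
$$g(V(G))-75\gamma_c(G)\ge(d+1)g(v)-75-11d+\sigma+11z+\beta^*(P).$$
For $d\ge7$ the right side is at least $24d-40+\beta^*(P)$. This is at least 128 if $P$ is closed, and at least $20d-13\ge127$ if $P$ is open.

For $d\in\{5,6\}$ the right side equals $104+\sigma+11z+\beta^*(P)$. So we need
$$\sigma+11z+\beta^*(P)\ge16 .$$
If $d=5$, then $\sigma\ge6$. If $\sigma=0$, then $G$ is 6-regular and the left side of (\ref{goal}) is divisible by 5. In that case 12 suffices in place of 16.

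\case{B1} {\it $P$ is open.}

By Lemma~\ref{main}, an open position has $\beta^*\ge15$, $11$, $10$, $6$ for $k\le3$, $k=4$, $k=5$, $k=6$ respectively. It has $\beta^*\ge14$ if $k\le6$ and there is a big port. So the only case left is $d=6$, $\sigma\in\{0,4,8\}$, $k\ge4$, with no big port.

Here $v$ has $\sigma/4$ neighbors of degree 5, and its other neighbors have degree 6. Take a neighbor $x$ of degree 6 whose port $X$ is a double. By the choice of $v$ we have $s(X)\le\sigma$. Delete $X$. With respect to $\beta^*$, the profit is at least $3$, $1$, $-1$ for $s(X)=0,4,8$ respectively.

If $\sigma=8$, this gives $\beta^*(P)\ge9$. If $\sigma\le4$ and $k\le5$, it gives $\beta^*(P)\ge12$. Let $\sigma\le4$ and $k=6$. If $v$ has a neighbor of degree 5, that vertex has two neighbors in $N(v)$, and we take $x$ to be one of them. Then $s(X)=0$ and $\beta^*(P)\ge13$. All these bounds are enough.

\case{B2} {\it $P$ is closed.}

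The case $z\ge2$ is clear. If $z=1$, there are four or five ports, so $\beta^*(P)\ge4$, which is enough. Let $z=0$. We may assume that $\sigma\le15$, so all neighbors of $v$ have degree at least 4. Each of them has at least two neighbors in $N(v)$.

A vertex $x\in N(v)$ of degree $d$ has one neighbor $y\notin N[v]$ and is nonadjacent to exactly one other vertex $x'\in N(v)$. By the choice of $v$, the degree of $y$ is at least that of $x'$.

Suppose that $v$ has at least two neighbors of degree less than $d$. If $d=5$, then $\sigma\ge12$ and $\beta^*(P)\ge4$. If $d=6$, these neighbors have degrees $(5,5)$, $(5,5,5)$ or $(4,5)$. Choose $x$ of degree 6, adjacent to the neighbor of degree 4 if there is one. Then $y$ is heavy. Deleting $\{y\}$ leaves five ports, so $\sigma+\beta^*(P)\ge8+5+4$.

Suppose that $v$ has at most one neighbor of degree less than $d$. Choose $x$ adjacent to it if it exists. Then $x'$ and $y$ have degree $d$, so $g(N[x])=g(N[v])$. By B1 we may assume that $P_{\{x\}}$ is closed too. The $d-2$ vertices of $N(v)\setminus\{x,x'\}$ are adjacent to $x$ and to $x'$. So the neighbor of each of them outside $N[v]$ must be $y$. Thus $p(y)\ge d-1$ in $P$.

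If $q(y)=0$, then $\beta^*(P)\ge f(y)\ge19$. If $q(y)=1$, clearing $y$ leaves one port. This gives $\beta^*(P)\ge5+8$ for $d=5$ and $\beta^*(P)\ge12+8$ for $d=6$.

\smallskip
The inequality of Theorem~\ref{t1} is proved. Its sharpness is shown in Section~\ref{ex}.

\section{Proof of theorem 2}

We first show that the reserve 11 is enough for every port.

\begin{lem}\label{eleven}
Every position satisfies $\beta^*(P)\ge0$.
\end{lem}

\begin{proof}
For $k\le6$ this follows from Lemma~\ref{main}. Let $k\ge7$. By induction on the size, it suffices to find steps whose total profit with respect to $\beta^*$ is nonnegative. Expanding $X$ now gives $24|X|-64+s(X)$, plus 11 for each vanishing port. Deleting a heavy port gives 11, less 6 for each vertex of degree 5 and 4 for each other vertex.

A big port can be expanded with profit at least 8. A double with $s\ge16$ can be expanded, and a double of type $(5,6)$ or $(6,6)$ can be deleted. So assume that there is no big port and that all doubles have type $(4,5)$, $(4,6)$ or $(5,5)$. Their expansions give at least $-2$, $-6$, $-8$ respectively.

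We are done if such an expansion makes a port vanish or creates a big port. So we may assume that the doubles are distinct and that their ends lie in no single. Also each end has $q\le3$, with equality only if it is adjacent to all its partners. In particular, a heavy end has at least two partners.

Suppose that a vertex of degree 4 has two partners. Expand its double with the partner of smaller degree, and delete the single left at the other partner. The total is at least $-2+5$ or $-6+7$. So assume that each end of degree 4 has one partner, and hence is adjacent to it.

Let $\{a,w\}$ be a double with $a$ of degree 4, and expand it. If $w$ had a heavy partner, then $w$ has degree 5, and deleting the resulting single gives $-2+5$. Otherwise all partners of $w$ are its neighbors, so $q(w)=3$ and $p(w)\in\{2,3\}$. The new port of $w$ is then a double containing the other $p(w)-1$ partners, each of which now lies in a single. Expanding it gives at least $-16+21(p(w)-1)$, and the total is at least 3.

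Finally, let all doubles have type $(5,5)$, and expand one of them, $\{w_1,w_2\}$. If the other doubles at $w_1,w_2$ leave singles at two different vertices, deleting them gives $-8+10$. Otherwise $w_1$ and $w_2$ have only one further partner $w_3$. Then $q(w_1)=3$, and the new port of $w_1$ is a double containing $w_3$. Expanding it makes two singles vanish, so it gives at least $-16+4+22=10$.
\end{proof}

Next we dominate the vertices of large degree by a random set, as in~\cite{Al,CWY}. Let $B$ be the set of vertices of degree at least $D$. By Theorem~\ref{t1} we may assume that $B\ne\varnothing$.

Start with $S_1=\varnothing$. While some vertex of $B$ has at least 20 neighbors outside $B\cup N[S_1]$, add it to $S_1$. At the end put $A=N[S_1]\setminus B$. Then $|A|\ge20|S_1|$, and every vertex of $B$ has at least $D-19$ neighbors in $A\cup B$.

Put each vertex of $A\cup B$ into a set $S_2$ independently with probability $\rho=\ln D/(D-19)$. Let $B'=B\setminus N[S_2]$. The expected size of $B'$ is at most $|B|/D$. So for some outcome
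$$225|S_2|+24|B'|\le225\rho\,(|A|+|B|)+24|B|/D .$$
For $D\ge120$ we have $225\rho\le12$ and $225\rho+24/D\le300\ln D/D<24$. Also $225|S_1|\le12|A|$. Hence $S=S_1\cup S_2$ satisfies
$$225|S|+24|B'|\le24|A|+\frac{300\ln D}{D}|B| .$$
In particular $S\ne\varnothing$, since otherwise $A=\varnothing$ and $B'=B$. By Lemma~\ref{eleven},
$$75\tau(P_S)\le g(V(G)\setminus N[S])+11|N[S]|\le g(V(G)\setminus B)-24|A|+11|B|+24|B'| .$$
Together with (\ref{conn}), the last two inequalities give
$$75\gamma_c(G)\le g(V(G)\setminus B)+\Bigl(11+\frac{300\ln D}{D}\Bigr)|B|-150 .$$
Since $u(G)=v(G)-\gamma_c(G)$, the inequality of Theorem~\ref{t2} follows.

\section{Extremal examples}\label{ex}

Put $c(G)=\frac15v_3+\frac25v_4+\frac{12}{25}v_5+\frac8{15}v_{\ge6}$. We use the fact that a set whose removal disconnects $G$ cannot consist of leaves of one spanning tree.

\case{The four coefficients} Let $i,j\ge2$ and $m=i+j$. Form a block from $K_m$ and two more vertices $a,b$: join $a$ to $i$ vertices of the clique, and $b$ to the other $j$. For $i=j=2$ this is the block used in~\cite{K1}. Arrange $r$ blocks in a row and join the vertex $b$ of each block to the vertex $a$ of the next. Attach a pendant vertex to the first $a$ and another to the last $b$. Call this graph $G_r(i,j)$.

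In a spanning tree, the vertices $a$ and $b$ of a block are not leaves, and each of the two parts of its clique contains a non-leaf. Hence $u(G_r(i,j))\le(m-2)r+2$. For $(i,j)=(2,2)$, $(2,3)$, $(3,3)$, one block contributes to $c$ respectively
$$2\cdot\tfrac15+4\cdot\tfrac25=2,\qquad
\tfrac15+\tfrac25+5\cdot\tfrac{12}{25}=3,\qquad
2\cdot\tfrac25+6\cdot\tfrac8{15}=4 .$$
So $u\le c+2$ in all three series. Letting $r\to\infty$, we see that none of the four coefficients can be increased.

\case{The additive constant} The octahedron has $u=4$ and $c=\frac{12}5$. So $\frac85$ is best possible, as it is in (\ref{karpov}).

Let $O$ consist of an octahedron and a vertex $y$ joined to the three vertices of one face. Suppose that $O$ is attached to the rest of a graph by one edge at $y$. Every connected dominating set contains $y$ and at least two vertices of the octahedron. So $O$ holds at most 4 leaves, while it contributes $4\cdot\frac25+3\cdot\frac{12}{25}=\frac{76}{25}$ to $c$.

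Replace one pendant vertex of $G_r(2,3)$ by a copy of $O$. This gives infinitely many graphs with $u\le c+\frac{49}{25}<c+2$.

\case{The constant $\frac{64}{75}$} Let $r\ge2$, and split the vertices of $K_{3r}$ into $r$ groups of three. For each group take a new vertex, and join it to the group and to the vertex $y$ of its own copy of $O$.

In a spanning tree none of these new vertices is a leaf, and each group contains a non-leaf. Hence $u\le2r+4r=6r$. The vertices outside the clique contribute $(\frac25+\frac{76}{25})r=\frac{86}{25}r$. The $3r$ vertices of the clique have degree $3r$. Suppose that each vertex of degree at least $D$ could contribute $\lambda$. Letting $r\to\infty$ gives $3\lambda+\frac{86}{25}\le6$, that is, $\lambda\le\frac{64}{75}$.

This completes the proofs of Theorems~\ref{t1} and~\ref{t2}.

\end{document}
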